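\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tTh}{\tilde{\Theta}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1.\ }}

\begin{document}

\title{The Price of Noise for Frequency Statistics\\ in Streaming and Distributed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the cost of estimating statistics of a noisy dataset depends on the amount of noise. The $m$ items can only be compared through a similarity oracle, whose disagreement with the ground truth is measured by an ambiguity parameter $\eta$. Liu and Zhang showed that the frequency moment $F_p$ can require space $m^{1-1/p}$ in this setting. We obtain the following bounds, which are tight up to factors polynomial in $\log m$ and the inverse accuracy $1/\eps$.
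\begin{itemize}
\item[--] For every real $p>1$, the streaming space complexity of $F_p$ is $1+m^{1-2/p}+\eta m^{1-1/p}$, and one pass attains it.
\item[--] When the ambiguity is bounded item by item, one combinatorial parameter gives the space complexity of \emph{every} monotone frequency statistic of polynomial growth, and one algorithm attains it. We derive closed formulas for all symmetric norms and for $F_p$ with $0\le p<1$. At $\eta=0$, the oracle is as good as exact identifiers for all these statistics.
\item[--] With $k$ distributed sites and integer $p\ge2$, the communication cost of $F_p$ jumps from $k^{p-1}$ to $m^{1-1/p}$ at $\eta=\Theta(\eps/k)$, for $k\le m^{1/p}$. This answers a question of Liu and Zhang.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Most sketches for frequency statistics begin by hashing each item. This step fails on data with near-duplicates, such as paraphrased queries or recompressed images, because two copies of one object hash to unrelated values. What remains available is a test of whether two items look alike, and this test makes mistakes.

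Liu and Zhang~\cite{LZ26a} formalized this situation and studied the $p$-th frequency moment $F_p$ in two models.
\begin{itemize}
\item[--] In the \emph{data stream model}, the items are read in an arbitrary order, in one or more passes, and the cost is the memory used.
\item[--] In the \emph{coordinator model}, the items are split among $k\ge2$ sites. In every round a coordinator exchanges a message with each site. The cost is the total communication, and is therefore at least $k$.
\end{itemize}
They proved that the worst-case cost in both models grows as $m^{1-1/p}$. For $F_2$ this is exponentially more than on clean data. Their hard instances have a constant level of noise, and their algorithms are specific to $F_p$. One would like to know what is gained by improving the similarity test, and what happens for other statistics. We find three things.
\begin{enumerate}
\item Losing the ability to hash costs only a polylogarithmic factor in streams, for a broad class of statistics.
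\item Errors of the similarity test have a price that can be computed for every statistic in this class. For norms the price is linear in the error rate. For the number of distinct elements it grows as the square root.
\item The coordinator model behaves differently. Noise is essentially free below a threshold, and its full price is due at a constant multiple of that threshold.
\end{enumerate}

\head{The Framework}
We use the framework of~\cite{LZ26a}, in the real-valued form proposed in the concluding section of that paper. The input is $\sigma=(\sigma_1,\sigma_2,\ldots)$. Given two items in memory, an oracle returns their similarity $w_{ij}=w_{ji}\in[0,1]$, where $w_{ii}=1$. A hidden ground truth partitions the positions into \emph{clusters}. Let $C_i$ be the cluster of $i$, and let $g_{ij}$ indicate whether $C_i=C_j$. The \emph{profile} $f=(f_1\ge f_2\ge\cdots)$ lists the cluster sizes, and $F_p=\sum_C|C|^p$. Put
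\[
d_i=\sum_j w_{ij},\qquad u_i=\sum_j\max\{w_{ij},g_{ij}\},\qquad v_i=\sum_j\min\{w_{ij},g_{ij}\},\qquad e_i=u_i-v_i .
\]
Thus $d_i$ is the observed degree of $i$, and $e_i=\sum_j|w_{ij}-g_{ij}|$ counts its mismatches.

\begin{definition}[Ambiguity]
The \emph{$F_p$-mismatch-ambiguity}~\cite{LZ26a} and the \emph{uniform ambiguity} are
\[
\eta_p=\frac1{F_p}\sum_i\left(u_i^{p-1}-v_i^{p-1}\right)\qquad\text{and}\qquad \eta_\infty=\max_i\frac{e_i}{|C_i|}.
\]
\end{definition}

Our results for $F_p$ with $p>1$ assume only a bound on $\eta_p$. For general statistics we use $\eta_\infty$, which does not refer to the statistic.

For a profile $f$ and real $x>0$, let $N_f(x)$ be the number of entries that are at least $x$. For $\alpha\ge1$, write $f\preceq_\alpha f'$ if $N_f(\alpha x)\le\alpha N_{f'}(x)$ for all $x>0$. This says that the Young diagram of $f$ fits inside that of $f'$ dilated by $\alpha$.

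\begin{definition}[Regular Statistic]
A nonnegative function $\Phi$ of the profile is \emph{regular} if, for some constant $c_\Phi$, the relation $f\preceq_\alpha f'$ implies $\Phi(f)\le\alpha^{c_\Phi}\Phi(f')$.
\end{definition}

Regular statistics include $\sum_CG(|C|)$ for every nondecreasing $G\ge0$ with $G(\alpha x)\le\alpha^{O(1)}G(x)$, and hence every $F_p$ with $p\ge0$. They also include the $h$-index and every symmetric norm (Fact~\ref{fact:norm}). The class is closed under sums, products, maxima, minima and positive powers.

The next definition describes when a block of clusters is hidden by another block.

\begin{definition}[Masking Number]
\label{def:mask}
Fix $\eta\in[0,1/2]$, an integer $s\ge2$ and a profile $f$, and write $N=N_f$. For integers $x,h\in[1,f_1]$, we say that $h$ \emph{masks} $x$ if
\begin{itemize}
\item[\rm(M1)] $h\le x$ and $h^2N(h)\ge s\,x^2N(x)$, \quad or
\item[\rm(M2)] $N(h)\ge s$ and $\eta\,hN(h)\ge s\,xN(x)$.
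\end{itemize}
The \emph{skeleton} $f^{[s]}$ is the profile with $N_{f^{[s]}}(t)=\max\{N(x): x\ge t,\ x\text{ unmasked}\}$, where $\max\emptyset=0$. The \emph{masking number} $H_\Phi(m,\eps,\eta)$ is the least $s\ge2$ such that $\Phi(f)\le(1+\eps)\Phi(f^{[s]})$ for all profiles with $\sum_jf_j\le m$.
\end{definition}

Nothing is masked when $s>m$, so the masking number is well defined.

\head{Preliminaries}
Algorithms are given an upper bound $m$ on the number of items, which we take to be sufficiently large, and an upper bound $\eta\le1/2$ on the ambiguity. Let $L=\lceil\log_2m\rceil+2$ and $\eps\in(0,1/4]$. An \emph{$\eps$-approximation} of $X$ lies in $(1\pm\eps)X$ with probability at least $2/3$. Constants may depend on $p$ and $c_\Phi$. In the proofs, $\delta$ is a sufficiently small constant multiple of $\eps$. The notations $\tO$ and $\tTh$ hide factors polynomial in $L/\eps$. An item or a number occupies $O(1)$ words. Our lower bounds count bits, and use one explicit Boolean similarity function on items of $O(\log m)$ bits.

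For a symmetric norm, let $\phi(n)$ be the norm of a vector of $n$ ones, scaled so that $\phi(1)=1$, and let
\[
\xi(m)=\max_{1\le n\le M\le m}\frac{M\,\phi(n)^2}{n\,\phi(M)^2}.
\]

\head{Our Results}
Our main result characterizes all regular statistics in the data stream model. Let $H=H_\Phi(m,\eps,\eta)$, and consider inputs with $\eta_\infty\le\eta\le c\eps$ for a small constant $c>0$.
\begin{itemize}
\item A $2\eps$-approximation of $\Phi$ can be computed with $\tO(H)$ words and $O(\log m)$ passes. One pass suffices if $\eta=0$ or if $\Phi$ is a symmetric norm (Theorem~\ref{thm:general}).
\item Every $R$-pass $(\eps/8)$-approximation algorithm for streams of at most $2m$ items needs $\Omega(\eps H/(RL^3))$ bits. For $\eta=0$ this holds even if the algorithm sees exact cluster identifiers (Theorem~\ref{thm:general-lb}).
\end{itemize}
In particular, any small-space insertion-only algorithm for a regular statistic can be replaced by a one-pass algorithm that only tests items for equality. The replacement loses a factor $\tO(R)$ in space, and constant factors in $\eps$ and $m$.

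For the standard statistics we get the following explicit bounds (Theorems~\ref{thm:Fp} and~\ref{thm:explicit-lb}, Corollary~\ref{cor:explicit}). The lower bounds remain valid for polylogarithmically many passes.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Statistic & Promise & Space & Passes used\\ \hline
$F_p$, $p\ge2$ & $\eta_p\le\eta\le c\eps$ & $\tTh(m^{1-2/p}+\eta m^{1-1/p})$ & $1$\\
$F_p$, $1<p<2$ & $\eta_p\le\eta\le c\eps^{2/p}$ & $\tTh(1+\eta m^{1-1/p})$ & $1$\\
any symmetric norm & $\eta_\infty\le\eta\le c\eps$ & $\tTh(\xi(m)+\eta m/\phi(m))$ & $1$\\
$F_p$, $0\le p<1$ & $\eta_\infty\le\eta\le c\eps$ & $\tTh(1+(\eta m^{1-p})^{1/(2-p)})$ & $O(\log m)$\\ \hline
\end{tabular}
\end{center}

The streaming algorithm of~\cite{LZ26a} handles integer $p$ and a Boolean oracle, and uses $O(\eps^{-2}m^{1-1/p})$ words however small $\eta$ is. By the first row, $F_2$ needs only polylogarithmic space as long as $\eta\le m^{-1/2}$.

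In the coordinator model we prove the following for every $p>1$, with constants $0<c<c'$ that depend only on $p$.
\begin{itemize}
\item If $\eta_p\le c\eps/k$, then $(k+k^{p-1})\cdot\mathrm{poly}(\log k,1/\eps)$ words and $O(1)$ rounds suffice (Theorem~\ref{thm:low}).
\item Tolerating $\eta_p$ up to $c'\eps/k$ requires $\Omega(m^{1-1/p})$ bits for fixed $\eps$, for every $k$ (Theorem~\ref{thm:dist-lb}).
\item For integer $p$ and $\eta_p\le c\eps$, $O(k+\eps^{-2}m^{1-1/p})$ words suffice (Theorem~\ref{thm:high}).
\end{itemize}
Liu and Zhang asked whether the transition between the two regimes is smooth or abrupt. These bounds show that it is abrupt. Their low-ambiguity protocol needs $\eta_p=O(\eps^p/k^{p-1})$ and sends $O(k^p/\eps^{p+1})$ words, and their general protocol sends $O(\eps^{-2}km^{1-1/p})$ words. Our results also address their questions on real-valued oracles and on other statistics. We do not optimize the dependence of the cost on $\eps$.

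\subsection{Related Work}

\noindent{\bf Frequency Statistics on Noiseless Data.\ }
The space complexity of $F_p$ on clean streams is $\tTh(1+m^{1-2/p})$~\cite{AMS99,BJKS04,IW05}. Characterizations are known for frequency sums~\cite{BO10,BCWY16} and for symmetric norms~\cite{BBCKY17}. Those works estimate level sets by hashing, and prove optimality by reductions from set disjointness. Condition (M1) is the heavy-hitter condition that underlies them, and $\xi$ plays the role of the squared modulus of concentration in~\cite{BBCKY17}. In the coordinator model, clean $F_p$ costs $\tTh(k^{p-1})$ for $p\ge2$~\cite{WZ12,EKM24}.

\head{Statistical Estimation on Noisy Data}
Distinct elements and distinct sampling with near-duplicates were studied in~\cite{CZ16,CZ18,Zha25}, under a different notion of ambiguity. The closest work to ours is~\cite{LZ26a}. From it we take the framework, the idea of making the items of one player mutually dissimilar in a lower bound, and the idea of sampling by local degree. Later papers~\cite{LZ26b,Zha26} treat statistics of an arbitrary similarity graph, with no ground truth. There, $\sum_id_i^{p-1}$ and $\sum_i1/d_i$ need linear space in one pass, and space about $m^{1-1/p}$ and $\sqrt m$ in a few passes~\cite{LZ26b}.

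\head{Sampling without Hashing}
Counting the later copies of a sampled item goes back to~\cite{AMS99} and to sample-and-hold~\cite{EV02}. Braverman and Ostrovsky~\cite{BO13} and Jayaram, Woodruff and Zhou~\cite{JWZ24} find heavy hitters by discarding samples whose counters grow slowly. Our counting procedure builds on this idea. As in~\cite{JWZ24}, we take a maximum of underestimates over sampling rates. These two works pass from heavy hitters to $F_p$ by subsampling the universe, which a similarity oracle does not allow. A hash-free algorithm for $F_0$ appears in~\cite{CVM22}, and~\cite{BCGK26} treats fractional moments under a bound on the frequencies. None of these algorithms is designed for an oracle that errs.

\section{The Algorithms}
\label{sec:algo}

We first record what a bound on $\eta_p$ provides.

\begin{fact}
\label{fact:amb}
Let $p>1$. Then:
\begin{enumerate}
\item[\rm(a)] $\sum_iu_i^{p-1}\le(1+\eta_p)F_p$, and $(1-\eta_p)F_p\le\sum_iv_i^{p-1}\le F_p$.
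\item[\rm(b)] $\sum_ie_iu_i^{p-2}=\Theta(\eta_pF_p)$. In particular, $\eta_p=O(\eta_\infty)$ when $\eta_\infty\le1$.
\item[\rm(c)] For $0<\lambda\le1$, the items with $e_i>\lambda|C_i|$ satisfy $\sum u_i^{p-1}=O(\eta_pF_p/\lambda)$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $v_i\le|C_i|\le u_i\le|C_i|+e_i$ and $F_p=\sum_i|C_i|^{p-1}$, which gives (a). Part (b) follows from
\begin{equation}
\label{eq:power}
a^{p-1}-b^{p-1}=\Theta\left((a-b)a^{p-2}\right)\qquad(0\le b\le a,\ a>0).
\end{equation}
The items in (c) have $u_i\le2e_i/\lambda$, so (c) follows from (b).
\end{proof}

\subsection{The Counting Procedure}
\label{sec:count}

\noindent{\bf Ideas and Technical Overview.\ }
Suppose that one cluster of size $x$ is hidden among $m$ singletons. To hit it we must sample about $m/x$ items, but we need not keep them all at once. A typical member of the cluster meets a similar item within $m/x$ steps, or within about $\eta m$ steps if the oracle hides its next $\eta x$ copies. Dropping the samples that wait longer leaves about $m/x^2+\eta m/x$ of them in memory.

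In general the right waiting time is unknown, and it depends on the clusters of intermediate size. We therefore sort the samples into tiers by the number of similar items they have met, and run each tier as a first-in-first-out queue. The analysis is a double counting argument, based on the fact that few members of a cluster can be waiting at the same time.

\head{Algorithm and Analysis}
For $t\ge i$ let $c_i(t)=\sum_{j=i}^tw_{ij}$. Let $r_i$ be the value of $c_i$ at the end of the stream, and let $\rho_i=|\{j\in C_i:j\ge i\}|$ be its noiseless counterpart. Then $|r_i-\rho_i|\le e_i$ and $1\le r_i,\rho_i\le u_i$. On a cluster $C$, $\rho_i$ takes each of the values $1,\ldots,|C|$ once.

\begin{fact}
\label{fact:local}
For every cluster $C$, time $t$ and $z,\Delta\ge0$, at most $z+\Delta$ positions $i\in C$ satisfy $i\le t$, $c_i(t)<z$ and $e_i\le\Delta$.
\end{fact}

\begin{proof}
For these positions, the numbers $|C\cap[i,t]|\le c_i(t)+e_i$ are distinct positive integers below $z+\Delta$.
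\end{proof}

Algorithm~\ref{alg:count} estimates the size of a set $Y$ of positions. It stores \emph{tokens}, each consisting of an item $\sigma_i$ and its counter $c_i(t)$. A token is in \emph{tier} $\ell$ while its counter lies in $[2^\ell,2^{\ell+1})$. The memory used is $O(L^2S)$ words. In each application we explain how $Z_q$ is read off.

\begin{algorithm}[t]
\caption{Tiered-Count}
\label{alg:count}
\DontPrintSemicolon
\KwIn{a stream $\sigma$, a cutoff $z$, an integer capacity $S$; a target set $Y$, described implicitly}
\KwOut{an estimate $\hat Y$ of $|Y|$}
\For{$q\in\{1,2^{-1},\ldots,2^{-L}\}$ in parallel}{
  \ForEach{incoming $\sigma_t$}{
    add $w_{it}$ to the counter of every stored token $i$\;
    with probability $q$, \emph{sample} $t$: create a token for it with counter $1$\;
    \emph{retire} (count and remove) every token whose counter is at least $z$\;
    in each tier, keep the $S$ tokens that entered it last and \emph{evict} any others\;
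  }
  $Z_q\gets$ the number of sampled positions in $Y$ that were never evicted\;
}
\Return $\hat Y=\max\{Z_q/q: q=1\text{ or }Z_q\ge K\}$
\end{algorithm}

Let $\beta$ be a small constant multiple of $\delta^2/L^2$. Let $K$ and $P$ be large constant multiples of $\delta^{-2}\log(L/\beta)$ and $KL/(\beta\delta)$ respectively, so that $P=\tO(1)$. Call a position $j$ \emph{open} at time $t$ if $j\le t$ and $c_j(t)<z$.

\begin{lemma}
\label{lem:count}
Fix the stream and the set $Y$.
\begin{enumerate}
\item[\rm(a)] With probability at least $1-\beta$, $\hat Y\le(1+\delta)|Y|$.
\item[\rm(b)] Let $Y'\subseteq Y$ have size $y\ge1$ and meet at most $n$ clusters. Let $D$ be the sum, over the clusters $C$ that it meets, of $\max_{i\in Y'\cap C}e_i$. Partition all positions into sets $A$ and $B$, where at most $W$ positions of $B$ are open at any time, and put $Q=\sum_{j\in A}\min\{r_j,z\}$. If
\begin{equation}
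\label{eq:cap}
S\ge P\left(1+\frac Wy+\frac{nQ+D|A|}{y^2}\right),
\end{equation}
then $\hat Y\ge(1-\delta)y$ with probability at least $1-\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Z_1\le|Y|$. Each $Z_q$ is at most a binomial variable of mean $q|Y|$, so by a Chernoff bound it reaches $\max\{K,(1+\delta)q|Y|\}$ with probability at most $e^{-\delta^2K/6}$. Take a union bound over $q$.

(b) Let $q$ be the smallest rate with $qy\ge2K$, or $q=1$ if there is none. Then $q\le4K/y$. By Chernoff bounds, each of the following two events fails with probability at most $\beta/4$.
\begin{itemize}
\item At least $(1-\delta/2)qy$ positions of $Y'$ are sampled.
\item At all times, at most $S/2$ sampled positions of $B$ are open. (Here $qW\le S/12$, so the failure probability is at most $m2^{-S/2}$.)
\end{itemize}

Call $(i,j,\ell)$ a \emph{threat} if $i\in Y'$, $j\in A\setminus\{i\}$, $2^\ell\le\min\{r_j,z\}$, and the first time $t$ with $c_j(t)\ge2^\ell$ satisfies $i\le t$ and $c_i(t)<2^{\ell+1}$. The set of threats does not depend on the random choices. By Fact~\ref{fact:local}, each pair $(j,\ell)$ lies in at most $n2^{\ell+1}+D$ threats. Summing over $\ell$ and $j$, there are at most $4nQ+LD|A|$ threats.

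Suppose that the second event holds and that $i\in Y'$ is evicted from tier $\ell$. Then $S$ open tokens remain in that tier, and all entered it no earlier than $i$ did. At least $S/2$ of them are in $A$. Each such $j$ gives a threat $(i,j,\ell)$ in which both $i$ and $j$ are sampled. A given threat has both positions sampled with probability $q^2$. So, by Markov's inequality, except with further probability $\beta/4$ the number of evicted positions of $Y'$ is at most
\[
\frac2S\cdot\frac4\beta\,q^2\,(4nQ+LD|A|)\le\frac{\delta qy}2,
\]
where we used $q\le4K/y$ and~\eqref{eq:cap}. Hence $Z_q\ge(1-\delta)qy$. This is at least $K$ if $q<1$, so the rate $q$ takes part in the maximum.
\end{proof}

Each algorithm below invokes Lemma~\ref{lem:count} at most $O(L^2/\delta^2)$ times. All the conclusions therefore hold together with probability $0.9$, and we assume that they do. The sets $Y'$, $A$ and $B$ appear only in the analysis.

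\subsection{The Streaming Algorithm for \texorpdfstring{$F_p$}{Fp}}

Let $\psi(r)=r^p-(r-1)^p$ for real $r\ge1$, so that $F_p=\sum_i\psi(\rho_i)$ as in~\cite{AMS99}. The function $\psi$ is increasing and $\psi(r)\le pr^{p-1}$. For integers $a\ge0$ define $x_a$ by $\psi(x_a)=(1+\delta)^a$, and keep the $O(L/\delta)$ indices with $x_a\le m$. Put $\gamma_0=1$ and $\gamma_a=\psi(x_a)-\psi(x_{a-1})$ for $a\ge1$.

For each $a$, we run Algorithm~\ref{alg:count} with cutoff $x_a$ and target $Y_a=\{i:r_i\ge x_a\}$. Here $Z_q$ is the number of retired tokens. The output is $\sum_a\gamma_a\hat Y_a$.

\begin{theorem}
\label{thm:Fp}
For every real $p>1$ there is $c>0$ such that the following holds. If $\eta_p\le\eta\le c\,\eps^{\max\{1,2/p\}}$, the algorithm above computes an $\eps$-approximation of $F_p$ in one pass, using $\tO(1+m^{1-2/p}+\eta m^{1-1/p})$ words.
\end{theorem}

Write $F=F_p$. We first bound the bias caused by the oracle.

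\begin{lemma}
\label{lem:bias}
$\sum_i|\psi(r_i)-\psi(\rho_i)|=O(\eta^{\min\{1,p/2\}}F)$.
\end{lemma}

\begin{proof}
We may assume $\eta>0$. By~\eqref{eq:power}, $\psi'(r)=O(r^{p-2})$. Integrating and applying~\eqref{eq:power} again, the $i$-th term is $O(e_i\max\{r_i,\rho_i\}^{p-2})$. For $p\ge2$ this is $O(e_iu_i^{p-2})$, and Fact~\ref{fact:amb}(b) applies.

For $p<2$ put $\theta=\sqrt\eta$. The items with $\max\{r_i,\rho_i\}\ge\theta u_i$ contribute $O(\theta^{p-2}\eta F)$ by Fact~\ref{fact:amb}(b). The items with $e_i>|C_i|$ contribute $O(\eta F)$ by Fact~\ref{fact:amb}(c). Every other item has $r_i,\rho_i<2\theta|C_i|$. A cluster $C$ contains at most $2\theta|C|$ of these, so they contribute $O(\theta^pF)$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fp}]
Choose $c$ so that $\eta^{\min\{1,p/2\}}\le\delta$. For every set $\mathcal G$ of positions,
\begin{equation}
\label{eq:layers}
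\frac1{1+\delta}\sum_{i\in\mathcal G}\psi(r_i)\le\sum_a\gamma_a|Y_a\cap\mathcal G|\le\sum_{i\in\mathcal G}\psi(r_i).
\end{equation}
By Lemmas~\ref{lem:count}(a) and~\ref{lem:bias}, the output is at most $(1+O(\delta))F$.

For the other direction, put $\lambda=\eta/\delta\le1$ and $\mathcal G=\{i:e_i\le\lambda|C_i|\}$. If $\eta=0$, then $\mathcal G$ contains every position. By Fact~\ref{fact:amb}(c) and Lemma~\ref{lem:bias}, the middle sum in~\eqref{eq:layers} is at least $(1-O(\delta))F$. Call $a$ \emph{significant} if $|Y_a\cap\mathcal G|\ge\delta F/(Lx_a^{p-1})$. Since $\gamma_a\le\delta px_a^{p-1}$ for $a\ge1$, the other indices contribute $O(\delta F)$. It remains to verify~\eqref{eq:cap} for a significant $a$, with $Y'=Y_a\cap\mathcal G$ and $B=\emptyset$.

Let $x=x_a$, and let $m_0=|A|\le\min\{m,F\}$ be the length of the stream. Every $i\in Y'$ has $x\le r_i\le2|C_i|$. Hence
\[
x\le2F^{1/p},\qquad n=O(F/x^p),\qquad D\le\lambda\sum_{|C|\ge x/2}|C|=O(\lambda F/x^{p-1}),
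\]
and so
\[
\frac{nQ+D|A|}{y^2}=\tO\left(\frac{x^{p-2}Q}F+\frac{\eta\,m_0x^{p-1}}F\right).
\]
The second term is $O(\eta m_0F^{-1/p})=O(\eta m^{1-1/p})$. If $p\le2$, then $\min\{r_j,x\}\le x^{2-p}u_j^{p-1}$. This gives $Q\le2x^{2-p}F$, so the first term is $O(1)$. If $p>2$, the power mean inequality gives
\[
Q\le\sum_ju_j\le m_0(2F/m_0)^{1/(p-1)}\le2m_0(F/m_0)^{2/p},
\]
because $1/(p-1)\le2/p$ and $F\ge m_0$. As $x^{p-2}=O(F^{1-2/p})$, the first term is $O(m^{1-2/p})$. Thus a capacity $S=\tO(1+m^{1-2/p}+\eta m^{1-1/p})$ satisfies~\eqref{eq:cap}.
\end{proof}

\subsection{The Streaming Algorithm for All Regular Statistics}

\noindent{\bf Ideas and Technical Overview.\ }
We recover a profile that lies, up to dilation by $1+O(\delta)$, between the skeleton and the true profile. For this it is enough to estimate $N(x)$ near every unmasked $x$, and to avoid overestimating it elsewhere. The two masking conditions correspond to the terms $nQ$ and $D|A|$ of~\eqref{eq:cap}.

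Noise adds one difficulty. The last $\eta|C|$ items of a large cluster $C$ can imitate many small clusters. We deal with this by first deleting the largest clusters, and by checking the surviving tokens in another pass. For norms, the imitation has little effect on the answer and neither step is needed.

\head{Algorithm and Analysis}

\begin{theorem}
\label{thm:general}
For every regular $\Phi$ there is $c>0$ such that, if $\eta_\infty\le\eta\le c\eps$, a $2\eps$-approximation of $\Phi(f)$ can be computed with $\tO(H_\Phi(m,\eps,\eta))$ words and $O(\log m)$ passes. One pass suffices if $\eta=0$ or if $\Phi$ is a symmetric norm.
\end{theorem}

Fix $s=H_\Phi(m,\eps,\eta)$, assume $\eta\le\delta\le0.01$, and write $N=N_f$ and $\tail_s=\sum_{j>s}f_j$. All runs of Algorithm~\ref{alg:count} use a capacity $S=\tO(s)$. The \emph{grid} consists of the integers $\lceil(1+\delta)^a\rceil\le4m$ with $a\ge0$. Every integer $x^*\in[1,m]$ has a grid point $x$ with $x\le x^*<(1+\delta)x$. Call an integer $x$ \emph{clear} if $x\le x^*\le2x$ for some unmasked $x^*$.

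\begin{lemma}
\label{lem:clear}
If $x$ is clear and $z\ge x$, then
\[
\sum_{|C|\le z}|C|^2=O(sL)\,z^2N(x)\qquad\text{and}\qquad\eta\,\tail_s=O(sL)\,xN(x).
\]
\end{lemma}

\begin{proof}
The first sum is at most $\sum_{h\le z}2hN(h)$. For $h\le x$, the failure of (M1) at $x^*$ gives $h^2N(h)\le4sx^2N(x)$. For $x<h\le z$ we have $h^2N(h)\le z^2N(x)$. Next, $\tail_s=\sum_h(N(h)-s)_+$. When $N(h)\ge s$, the failure of (M2) at $x^*$ gives $\eta N(h)\le2sxN(x)/h$. Both claims now follow from $\sum_{h\le m}1/h\le L$.
\end{proof}

We will compute numbers $n_x$, for grid points $x$, such that for a known $\alpha=1+O(\delta)$ with $\alpha\ge1+\delta$,
\begin{equation}
\label{eq:goal}
n_x\le\alpha N(x/\alpha)\ \text{ for all }x,\qquad n_x\ge N(x)/\alpha\ \text{ for all clear }x.
\end{equation}
Define a profile $\hat f$ by $N_{\hat f}(t)=\max_{x\ge t}\lceil n_x/\alpha\rceil$. The first inequality gives $\hat f\preceq_\alpha f$. The second, applied to the grid point at or just below each unmasked $x^*$, gives $f^{[s]}\preceq_{\alpha^2}\hat f$. By regularity and the choice of $s$, we get $\Phi(\hat f)\in(1\pm2\eps)\Phi(f)$. The computation of $\hat f$ depends on $\Phi$ only through $s$ and $\delta$.

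\begin{lemma}
\label{lem:clean}
If $\eta=0$, one pass and $\tO(s)$ words suffice for~\eqref{eq:goal}.
\end{lemma}

\begin{proof}
For a grid point $x$, put $b=\lceil\delta x\rceil$, $Y=\{i:x-b<r_i\le x\}$ and $z=x+1$. A token of $Y$ that is never evicted is still stored at the end, with counter $r_i$, so $Z_q$ is known. Let $n_x=\hat Y/b$. Since $r_i=\rho_i$, we have $|Y|\le bN((1-\delta)x)$, which gives the first inequality.

For clear $x$, let $B$ be the union of the clusters of size at least $x$, and let $Y'=Y\cap B$. Then $y=bN(x)$, $n=N(x)$, $D=0$ and $W\le xN(x)$. Lemma~\ref{lem:clear} gives $Q=O(sL)x^2N(x)$. So the right side of~\eqref{eq:cap} is $\tO(s)$.
\end{proof}

\begin{lemma}
\label{lem:peel}
With $O(L)$ passes and $\tO(s)$ words one can, with probability $0.99$, select a set of clusters, find their exact sizes, and build an exact membership test for their union, so that at most $2\,\tail_s$ items lie outside the union.
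\end{lemma}

\begin{proof}
We use $L$ rounds. Each round works on the \emph{residual} stream formed by the clusters not yet selected, and all sums below range over that stream. Count its length $m'$, and stop if $m'=0$. Put $\theta=m'/(4s)$. Store each residual item with probability $\min\{1,c_1L/\theta\}$, for a large constant $c_1$. With high probability this stores $O(sL)$ items.

For any fixed sum $V$ of $[0,1]$-valued terms indexed by the items, the sample gives an estimate within $(V+\theta)/100$, except with probability $m^{-10}$. Assume that this holds for all cluster sizes, all degrees $d_i$, and all distances $\mathrm{dist}(i,i')=\sum_j|w_{ij}-w_{i'j}|$.

Call a sampled item $i$ a \emph{representative} if its estimated degree $\hat d_i$ is at least $\theta/2$. Every cluster of size at least $\theta$ contains one. A representative has $|C_i|\ge0.45\,\theta$, and so $\hat d_i\in(1\pm0.05)|C_i|$. We have $\mathrm{dist}(i,i')\le2\eta|C_i|$ if $i'\in C_i$, and $\mathrm{dist}(i,i')\ge(1-\eta)|C_i|$ otherwise. Therefore $i'\in C_i$ exactly when the estimated distance is below $\hat d_i/2$. This test needs only $\sigma_{i'}$ and the sample. Select the clusters of all representatives, keep one representative of each, and count their sizes in the next pass. Keep the sample for later membership tests.

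Each remaining cluster is smaller than $\theta$, so the new residual length is at most $s\theta+\tail_s=m'/4+\tail_s$. After $L$ rounds it is an integer below $\frac43\tail_s+\frac12$, and hence at most $2\,\tail_s$.
\end{proof}

\begin{lemma}
\label{lem:noisy}
For $\eta\le\delta$, $O(L)$ passes and $\tO(s)$ words suffice for~\eqref{eq:goal}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:peel} and work on the residual stream, of length $m'\le2\,\tail_s$. Degrees in this stream still satisfy $d_i\in(1\pm\delta)|C_i|$. Put $z_a=(1+\delta)^a$ and $Y_a=\{i:z_a\le d_i<z_{a+1}\}$. For each of the $O(L/\delta)$ indices $a\ge0$ with $z_a\le m$, run Algorithm~\ref{alg:count} with target $Y_a$ and cutoff $z_{a+1}$. Tokens of $Y_a$ never retire. One more pass computes the degrees of the stored tokens, and hence $Z_q$. Let
\[
n_x=\#\{\text{selected clusters of size}\ge x\}+\sum_{a:\,z_{a+1}>(1-\delta)x}\hat Y_a/z_a .
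\]
An item $i$ in one of these sets $Y_a$ has $|C_i|\ge(1-O(\delta))x$ and $1/z_a=(1\pm O(\delta))/|C_i|$. This gives the first inequality of~\eqref{eq:goal}.

Let $x$ be clear. Every residual item with $|C_i|\ge x$ lies in one of these sets. Let $Y'_a$ consist of such items in $Y_a$. The indices with $|Y'_a|<\delta^2z_aN(x)/L$ contribute $O(\delta N(x))$ to $\sum_a|Y'_a|/z_a$. So it is enough to verify~\eqref{eq:cap} for the other indices.

Put $z=z_{a+1}>x/2$, and let $B$ be the union of the residual clusters larger than $2z$. The clusters that meet $Y'_a$ have sizes in $[x,2z]$. By Fact~\ref{fact:local} and Lemma~\ref{lem:clear},
\[
n\le N(x),\qquad D\le2\eta zN(x),\qquad W\le zN(x)+\eta m',\qquad Q\le2\sum_{|C|\le2z}|C|^2=O(sL)z^2N(x).
\]
Also $|A|\le m'$ and $\eta m'=O(sL)zN(x)$. Since $y=\Omega(\delta^2zN(x)/L)$, the right side of~\eqref{eq:cap} is $\tO(s)$.
\end{proof}

It remains to treat symmetric norms in one pass. For a nonnegative vector $v$, let $T_v(x)=\sum_j(v_j-x)_+$, and let $\Top_j(v)$ be the sum of its $j$ largest entries. Then $\Top_j(v)=\min_{x\ge0}(jx+T_v(x))$.

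\begin{fact}
\label{fact:norm}
If $\Top_j(v)\le\Top_j(v')$ for all $j$, then $\|v\|\le\|v'\|$ for every symmetric norm. Symmetric norms are regular, with $c_\Phi=2$.
\end{fact}

\begin{proof}
The first statement is Ky Fan's dominance theorem; see~\cite[Chapter IV]{Bha97}. If $f\preceq_\alpha f'$, then $T_f(x)=\int_x^\infty N_f\le\alpha^2T_{f'}(x/\alpha)\le T_{\alpha^2f'}(x)$. Hence $\Top_j(f)\le\Top_j(\alpha^2f')$ for all $j$.
\end{proof}

\begin{lemma}
\label{lem:norm}
For $\eta\le\delta$, one pass and $\tO(s)$ words suffice to compute a vector $\hat f$ such that $(1-O(\delta))\Top_j(f^{[s]})\le\Top_j(\hat f)\le(1+O(\delta))\Top_j(f)$ for all $j$.
\end{lemma}

\begin{proof}
For $x=0$ and for each grid point $x$, estimate the size of $Y_x=\{i:r_i\ge x+\frac12\}$, using the cutoff $x+\frac12$ and counting retired tokens. For every cluster $C$,
\begin{equation}
\label{eq:percluster}
((1-2\delta)|C|-x)_+\le|Y_x\cap C|\le((1+2\delta)|C|-x)_+ .
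\end{equation}
Indeed, the count is exactly $(|C|-x)_+$ if $\delta|C|<\frac12$. Otherwise, use $|r_i-\rho_i|+\frac12\le2\delta|C|$. Put $\Gamma_j=\min_x(jx+\hat Y_x)$ for $0\le j\le m$. This sequence is concave and nondecreasing, and $\Gamma_0=0$. Its increments therefore form a vector $\hat f$ with $\Top_j(\hat f)=\Gamma_j$.

For the upper bound, take $x=f_j$ if $\delta f_j<\frac12$; this is zero or a grid point. Otherwise take a grid point $x$ between $(1+2\delta)f_j$ and $(1+O(\delta))f_j$. In both cases $Y_x$ misses all clusters of size at most $f_j$. By~\eqref{eq:percluster}, $jx+|Y_x|\le(1+O(\delta))\Top_j(f)$.

For the lower bound, let $v=(1-4\delta)f^{[s]}$. It is enough to show that $\hat Y_x\ge(1-\delta)T_v(x)$ for each $x$. Let $x^*$ be the least unmasked integer with $(1-4\delta)x^*>x$. Every nonzero entry of $f^{[s]}$ is an unmasked integer, so $T_v(x)=0$ if $x^*$ does not exist. Otherwise let $B$ be the union of the $n=N(x^*)$ largest clusters, and let $Y'=Y_x\cap B$. By~\eqref{eq:percluster}, $y\ge T_v(x)$ and $y\ge2\delta|B|$. We also have $W\le|B|$, $D\le\eta|B|$ and $|B|\ge nx^*$. Lemma~\ref{lem:clear} gives
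\[
nQ=O(sL)(nx^*)^2\qquad\text{and}\qquad\eta|A|\le\eta\,\tail_s+sx^*=O(sL)\,nx^* .
\]
So the right side of~\eqref{eq:cap} is $\tO(s)$.
\end{proof}

Lemmas~\ref{lem:clean}, \ref{lem:noisy} and~\ref{lem:norm}, together with Fact~\ref{fact:norm}, prove Theorem~\ref{thm:general}.

We now bound the masking number of specific statistics. Write $n\times x$ for the profile with $n$ clusters of size $x$. From each range $[2^a,2^{a+1})$ that contains a masked integer, pick the least one, and call it a \emph{leader}. There are at most $L$ leaders. Every masked integer lies in $[x,2x)$ for some leader $x$, so
\begin{equation}
\label{eq:leaders}
f\ \preceq_1\ f^{[s]}\cup\bigcup_{\text{leaders }x}\big(N(x)\times2x\big),
\end{equation}
where $\cup$ is the disjoint union of clusters.

\begin{corollary}
\label{cor:explicit}
The space in Theorem~\ref{thm:general} is $\tO(\xi(m)+\eta m/\phi(m))$ for a symmetric norm. It is $\tO(1+(\eta m^{1-p})^{1/(2-p)})$ for $F_p$ with $0\le p<1$.
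\end{corollary}

\begin{proof}
These statistics are subadditive under $\cup$ and satisfy $\Phi(n\times2x)\le2\Phi(n\times x)$. Let $h$ mask $x$, and put $n=N(x)$ and $M=N(h)$. Then $\Phi(M\times h)\le\Phi(f)$. By~\eqref{eq:leaders}, it is enough to choose $s$ so that the ratio $\Phi(n\times x)/\Phi(M\times h)$ is at most $\eps/(4L)$.

For a norm, the ratio is $x\phi(n)/(h\phi(M))$. Under (M1) we have $n\le M$, and the ratio is at most $\sqrt{\xi(m)/s}$. Under (M2) it is at most $\eta M/(s\phi(M))\le\eta m/(s\phi(m))$. Here we used $\phi(n)\le n$ and the monotonicity of $M/\phi(M)$, which follows from Fact~\ref{fact:norm}.

For $F_p$, the ratio is $nx^p/(Mh^p)$. Under (M1) it is at most $1/s$. Under (M2) we have $h\le m/s$, and the ratio is at most $\eta h^{1-p}/s\le\eta m^{1-p}/s^{2-p}$.
\end{proof}

\subsection{The Distributed Algorithm}

For integer $p$, the factor $k$ in the general protocol of~\cite{LZ26a} can be removed by letting the coordinator compare the samples with each other.

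\begin{theorem}
\label{thm:high}
For every integer $p\ge2$ there is $c>0$ such that, if $\eta_p\le c\eps$, an $\eps$-approximation of $F_p$ can be computed in two rounds with $O(k+\eps^{-2}m^{1-1/p})$ words.
\end{theorem}

\begin{proof}
The coordinator learns the number $m_0\le F_p$ of items. It then collects independent samples $S_0,\ldots,S_{p-1}$, each at rate $q=\min\{1,\delta^{-2}m_0^{-1/p}\}$, and outputs
\[
Z=q^{-p}\sum_{i\in S_0}\ \prod_{a=1}^{p-1}\ \sum_{j\in S_a}w_{ij}.
\]
Expand $Z$ as a sum over $p$-tuples, and let $Z'\le Z$ be the part from tuples that lie within one cluster. Then $\E Z'=\sum_iv_i^{p-1}\in(1\pm\eta_p)F_p$, and $\E[Z-Z']\le\eta_pF_p$. Two terms whose tuples agree in exactly $t$ coordinates are independent if $t=0$, and have covariance at most $q^{-t}$ otherwise. Hence $\Var Z'=0$ if $q=1$, and otherwise
\[
\Var Z'\le\sum_{t=1}^p\binom ptq^{-t}\sum_C|C|^{2p-t}\le\sum_{t=1}^p\binom ptq^{-t}F_p^{2-t/p}=O(\delta^2F_p^2).
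\]
Apply Chebyshev's inequality to $Z'$, and Markov's inequality to $Z-Z'$ and to the sample sizes.
\end{proof}

\section{The Lower Bounds}
\label{sec:lb}

\noindent{\bf Ideas and Technical Overview.\ }
In $\DISJ_{U,k}$, each of $k\ge2$ players holds a subset of $\{1,\ldots,U\}$. In a NO instance the sets are pairwise disjoint. In a YES instance one element lies in all the sets, and they are otherwise disjoint.

\begin{theorem}[\cite{Gro09,Jay09}]
\label{thm:disj}
Every public-coin blackboard protocol for $\DISJ_{U,k}$ with error at most $1/3$ communicates $\Omega(U/k)$ bits.
\end{theorem}

We show that whenever $h$ masks $x$, a block of clusters of size $x$ can be planted undetectably among clusters of size at most $h$. If $h\le x$, we interpolate between the classical reduction~\cite{AMS99,BJKS04} and that of~\cite{LZ26a}, using about $\min\{x/h,1/\eta\}$ players. If $h$ is much larger than $x$, two players suffice, and the planted clusters look like noisy fragments of large ones. A hybrid argument then plants all the masked blocks of a profile at once.

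\head{The Lower Bounds}

\begin{theorem}
\label{thm:general-lb}
Let $\Phi$ be regular. Every $R$-pass $(\eps/8)$-approximation algorithm for $\Phi$ on streams of at most $2m$ items with $\eta_\infty\le\eta$ uses $\Omega(\eps H_\Phi(m,\eps,\eta)/(RL^3))$ bits. For $\eta=0$ this holds even if every item is the identifier of its cluster.
\end{theorem}

\begin{theorem}
\label{thm:explicit-lb}
Suppose that an $R$-pass algorithm with $S$ bits of memory computes a $\frac14$-approximation on streams of at most $m$ items. Then $RS$ is
\begin{enumerate}
\item[\rm(a)] $\Omega(m^{1-2/p}+\eta m^{1-1/p})$ for $F_p$ with $p>1$, under the promise $\eta_p\le\eta$;
\item[\rm(b)] $\Omega(\xi(m)+\eta m/\phi(m))$ for a symmetric norm, under the promise $\eta_\infty\le\eta$;
\item[\rm(c)] $\Omega((\eta m^{1-p})^{1/(2-p)})$ for $F_p$ with $0\le p<1$, under the promise $\eta_\infty\le\eta$.
\end{enumerate}
\end{theorem}

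\begin{theorem}
\label{thm:dist-lb}
For every $p>1$ there is $c'>0$ such that the following holds for every fixed $\eps$ and all $k\ge2$. In the coordinator model, $\eps$-approximating $F_p$ costs $\Omega(\min\{k^{p-1},m^{1-1/p}\})$ bits on noiseless inputs. It costs $\Omega(m^{1-1/p})$ bits on inputs with $\eta_p\le c'\eps/k$.
\end{theorem}

\head{Input Reduction}
An item is a triple (label, player, group). Two items are similar if and only if they have the same label and, in addition, either different players or the same group.

\begin{lemma}
\label{lem:gadget}
Let $n,x,M,h$ be positive integers, and let $\Gamma$ exceed a large absolute constant. Suppose that
\[
\text{\rm(i)}\ \ h\le x\text{ and }Mh^2\ge\Gamma nx^2,\qquad\text{or}\qquad\text{\rm(ii)}\ \ M\ge\Gamma\text{ and }\eta Mh\ge\Gamma nx .
\]
Then for some $k\ge2$ and $U=\Omega(\Gamma k^2)$, each player of $\DISJ_{U,k}$ can turn its set into a segment of a stream, so that the whole stream has at most $2Mh$ items and a ground truth with $\eta_\infty\le\eta$. In a NO instance there are at most $M$ clusters, each of size at most $h$. In a YES instance there are at least $n$ clusters of size at least $x$. If $\eta=0$, the label of an item identifies its cluster.
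\end{lemma}

\begin{proof}
\emph{Case $h\le x$.} Put $b=\max\{1,\lfloor\eta x/h\rfloor\}$, $k=\lceil2x/(bh)\rceil$ and $U=\lfloor M/(nb)\rfloor$. Then $2\le k\le3x/(bh)$ and $b\ge\eta x/(2h)$. Under either hypothesis,
\[
\frac M{nbk^2}\ge\frac{Mbh^2}{9nx^2}\ge\frac\Gamma{18}.
\]
Give each element of the universe $n$ labels of its own. For each label of each element in its set, a player creates $b$ groups of $h$ items. If the element is held by one player, each group is a cluster and has no mismatches. If it is held by all players, each of its $n$ labels forms one cluster of size $kbh\ge x$. An item in such a cluster has $(b-1)h\le\eta x$ mismatches. The length is at most $Mh+3nx\le2Mh$. When $\eta=0$, only this case occurs, and $b=1$.

\emph{Case $x<h<4x/\eta$.} Here (ii) holds and gives $M\ge\Gamma n/4$. Use the first case under hypothesis (i), with $x$ in place of $h$ and $\Gamma/4$ in place of $\Gamma$.

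\emph{Case $h\ge4x/\eta$.} Again (ii) holds. Put $k=2$, $b=\lfloor\eta h/(4x)\rfloor$, $n'=\lceil n/b\rceil$ and $U=\lfloor M/n'\rfloor$. Then $n'\le8nx/(\eta h)+1\le9M/\Gamma$, so $U=\Omega(\Gamma)$. Give each element $n'$ labels. For each label of each element \emph{outside} its set, the first player creates one group of $\lceil h/2\rceil$ items. For each label of each element in its set, the second player creates $b$ groups of $x$ items.

A label used by the first player forms one cluster, of size between $h/2$ and $h$. Its items have at most $bx\le\eta h/4$ mismatches each. In a NO instance every label that occurs is of this kind. In a YES instance, the labels of the common element are used only by the second player. Their $bn'\ge n$ groups are clusters of size $x$ with no mismatches. The length is at most $Mh$.
\end{proof}

The players can simulate an $R$-pass, $S$-bit algorithm with $O(kRS)$ bits of communication. If the algorithm separates the two cases of Lemma~\ref{lem:gadget}, then Theorem~\ref{thm:disj} gives $RS=\Omega(U/k^2)=\Omega(\Gamma)$. For bounded $\Gamma$ this conclusion is trivial.

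\begin{proof}[Proof of Theorem~\ref{thm:explicit-lb}]
A $\frac14$-approximation separates the two cases whenever $\Phi(n\times x)\ge2\Phi(M\times h)$. We choose parameters with this property and with $2Mh\le m$.

(a) Take $n=h=1$, $M=\lfloor m/2\rfloor$ and $x=\lceil(2M)^{1/p}\rceil$. Use the lemma with a small constant multiple $\eta'$ of $\eta$, so that $\eta_p\le\eta$ by Fact~\ref{fact:amb}(b). Then (i) holds with $\Gamma=M/x^2$, and (ii) holds with $\Gamma=\eta'M/x$.

(b) Take $h=1$, $n\le M\le m/2$ and $x=\lceil2\phi(M)/\phi(n)\rceil$. For the best choice of $n$ and $M$, (i) holds with $\Gamma=\xi(\lfloor m/2\rfloor)/9$. This is $\Omega(\xi(m))$, since $\phi$ is monotone and subadditive. For $n=1$ and $M=\lfloor m/2\rfloor$, (ii) holds with $\Gamma=\Omega(\eta m/\phi(m))$.

(c) We may assume $\eta m^{1-p}\ge1$. Take $M=\lceil(\eta m^{1-p})^{1/(2-p)}\rceil$, $h=\lfloor m/(2M)\rfloor$, $x=1$ and $n=\lceil2Mh^p\rceil$. Then $\eta Mh/n=\Omega(M)$, so (ii) holds with $\Gamma=\Omega(M)$.
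\end{proof}

For the general bound, the clusters that do the hiding must belong to the skeleton.

\begin{lemma}
\label{lem:witness}
Every masked integer is masked by an unmasked integer.
\end{lemma}

\begin{proof}
If $h$ masks $x$, by either condition, then $N(h)\ge s$ and $hN(h)\ge s\,xN(x)$. So masking has no cycles. It is also transitive. Two steps of type (M1) compose to (M1). If one of the two steps has type (M2), the inequalities just noted show that the composition satisfies (M2). Now follow a chain of maskings to its end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general-lb}]
Let $s=H_\Phi(m,\eps,\eta)-1$ and $\Gamma=\delta s/(8L)$. We may assume that $\Gamma$ is large. By the minimality of $H_\Phi$, some profile $f$ with at most $m$ items has $\Phi(f)>(1+\eps)\Phi(f^{[s]})$.

For each leader $x$, choose an unmasked $h$ that masks it. Apply Lemma~\ref{lem:gadget} with $n=N(x)$, with $M=\lfloor\delta N(h)/L\rfloor$, and with $2x$ in place of $x$. Since $N(h)\ge s$, we have $M\ge\delta N(h)/(2L)$. So (M1) implies (i), and (M2) implies (ii). This gives at most $L$ gadgets, one for each leader. The stream consists of a noiseless copy of $f^{[s]}$ followed by the gadgets, all with disjoint labels. Its length is at most $(1+2\delta)m$.

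If every gadget holds a YES instance, then~\eqref{eq:leaders} shows that the statistic is at least $\Phi(f)$. Suppose that every gadget holds a NO instance. A gadget adds clusters of size at least $t$ only if $t\le h$. In that case it adds at most $\delta N(h)/L\le\delta N_{f^{[s]}}(t)/L$ of them, because $h$ is unmasked. So the resulting profile is $\preceq_{1+\delta}f^{[s]}$, and the statistic is at most $(1+\eps/8)\Phi(f^{[s]})$. Since $(1-\eps/8)(1+\eps)\ge(1+\eps/8)^2$, comparing the output with a fixed threshold distinguishes all-YES from all-NO with advantage at least $1/3$.

Suppose that every gadget has a distribution on pairs (NO instance, YES instance) under which all protocols of cost $O(kRS)$ have advantage below $1/(3L)$. Here $k$ is the number of players of that gadget, and the cost is that of the simulation above. Draw the pairs independently, and switch the gadgets from NO to YES one at a time. Some switch raises the acceptance probability by at least $1/(3L)$. The players of that gadget can generate the rest of the stream from public coins and simulate the algorithm, which is a contradiction.

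Hence some gadget has no such distribution. By the minimax theorem, it has a public-coin protocol of cost $O(kRS)$ whose acceptance probability on each YES instance exceeds that on each NO instance by at least $1/(3L)$. Repeating this protocol $O(L^2)$ times solves $\DISJ_{U,k}$. Theorem~\ref{thm:disj} gives $RS=\Omega(\Gamma/L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist-lb}]
The first bound is the classical reduction. Use $k'=\min\{k,\lfloor m^{1/p}\rfloor\}$ sites, $U=\lfloor k'^p/2\rfloor$, and one item for each element of each set. Then $F_p\le U$ in a NO instance and $F_p\ge2U$ in a YES instance, so the cost is $\Omega(U/k')$.

For the second bound, put $t=\lceil(8\eps m)^{1/p}\rceil$, $k'=\min\{k,t\}$, $b=\lceil t/k'\rceil$ and $U=\lfloor m/(4b)\rfloor$. For each element in its set, a player of $\DISJ_{U,k'}$ creates $b$ groups of one item, labelled by that element. Add $\lfloor m/2\rfloor$ fixed singletons. The number $m_0$ of items is at most $m$.

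In a NO instance all items are singletons and $F_p=m_0$. In a YES instance, let the $k'b\in[t,2t]$ items of the common element form one cluster. Then $F_p\ge m_0+7\eps m$. Each item of this cluster has $b-1\le t/k$ mismatches. By Fact~\ref{fact:amb}(b), $\eta_p=O(t^p/(km))=O(\eps/k)$.

The players can learn $m_0$ to within $\eps m$ using $O(k/\eps)$ bits, by announcing their item counts in unary, rounded down to multiples of $\eps m/k'$. An $\eps$-approximation is at most $m_0+\eps m$ in the NO case and at least $m_0+4\eps m$ in the YES case, so they can decide the instance. Thus the cost plus $O(k/\eps)$ is $\Omega(U/k')=\Omega(m/t)$. The cost is at least $k$ and $\eps$ is fixed, so the bound follows.
\end{proof}

\section{A Near-Optimal Distributed Algorithm for the Low-Ambiguity Regime}
\label{sec:low}

\noindent{\bf Ideas and Technical Overview.\ }
The last construction hides a cluster by deleting all its similarities within sites. This takes at least about a $1/k$ fraction of its pairs. With a smaller budget, a constant fraction of each typical cluster stays locally visible. We call the visible items \emph{anchors}, and let them carry the weight of the whole cluster. This reweighting is what allows ambiguity of order $\eps/k$.

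As in~\cite{LZ26a}, we sample items by local degree. Finding an anchor whose degree is $J$ times its local degree takes about $J^{p-1}$ samples. Such an anchor has neighbors at $\Omega(J)$ sites, so about $k/J$ random sites suffice to screen a sample. The cost at scale $J$ is then about $kJ^{p-2}=O(k+k^{p-1})$.

\head{Algorithm and Analysis}
Let $d_i^{(\kappa)}$ be the sum of $w_{ij}$ over the items $j$ at site $\kappa$. Let $\ell_i\ge1$ be this quantity for the site that holds $i$. Put
\[
t_i=\sum_\kappa\min\{d_i^{(\kappa)}/\ell_i,\,1\}\le\min\{k,\,d_i/\ell_i\},\qquad\Lambda=\sum_i\ell_i^{p-1}.
\]
Call $i$ an \emph{anchor} if $t_i\ge d_i/(9\ell_i)$. Its \emph{scale} is the power of two $J$ with $J\le d_i/\ell_i<2J$, so that $1\le J\le9k$. Define
\[
a_i=\sum_{\text{anchors }j}w_{ij},\qquad\chi_i=\frac1{\max\{a_i/d_i,\,1/8\}}\in[1,8],\qquad\Psi=\sum_{\text{anchors }i}\chi_id_i^{p-1}.
\]
Algorithm~\ref{alg:low} estimates $\Psi$.

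\begin{algorithm}[t]
\caption{Distributed-Anchor-$F_p$}
\label{alg:low}
\DontPrintSemicolon
\KwIn{a noisy dataset split among $k$ sites; a parameter $\eps$}
\KwOut{an $\eps$-approximation of $F_p$}
$K\gets\lceil(\log_2k/\delta)^2\rceil$; collect from each site its share of $\Lambda$\;
\For{each power of two $J\le9k$ in parallel}{
  draw $T=\lceil KJ^{p-1}\rceil$ independent samples, choosing $i$ with probability $\ell_i^{p-1}/\Lambda$\;
  for each sample $i$, form an unbiased estimate of $t_i$ by querying each site independently with probability $\min\{1,c_2\log(k/\delta)/J\}$, for a large constant $c_2$\;
  a sample \emph{passes} if its estimate is at least $J/18$; let $\hat\pi$ be the fraction that pass\;
  draw $K$ passing samples uniformly with replacement (if none passes, set $\hat\Psi_J=0$)\;
  \ForEach{drawn sample $i$}{
    query all sites to learn $d_i$ and $t_i$\;
    draw $K$ items $j$ with probabilities $w_{ij}/d_i$, and query all sites to find which are anchors\;
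    compute $\hat\chi_i$ by using the fraction of anchors in place of $a_i/d_i$\;
    $\hat X_i\gets\Lambda(d_i/\ell_i)^{p-1}\hat\chi_i\cdot\mathbf 1\{i\text{ is an anchor of scale }J\}$\;
  }
  $\hat\Psi_J\gets\hat\pi\cdot(\text{the average of the }K\text{ values }\hat X_i)$\;
}
\Return $\sum_J\hat\Psi_J$
\end{algorithm}

\begin{theorem}
\label{thm:low}
For every real $p>1$ there is $c>0$ such that, if $\eta_p\le c\eps/k$, Algorithm~\ref{alg:low} computes an $\eps$-approximation of $F_p$ in $O(1)$ rounds with $(k+k^{p-1})\cdot\mathrm{poly}(\log k,1/\eps)$ words.
\end{theorem}

\begin{lemma}
\label{lem:anchor}
$|\Psi-F_p|=O(k\eta_pF_p)$.
\end{lemma}

\begin{proof}
Call an item \emph{bad} if $e_i>|C_i|/(8k)$, and \emph{good} otherwise. By Fact~\ref{fact:amb}(c), the bad items satisfy $\sum u_i^{p-1}=O(k\eta_pF_p)$. Each term of $\Psi$ is at most $8u_i^{p-1}$, and good items have $u_i\le2|C_i|$. Hence the clusters in which more than a quarter of the items are bad contribute $O(k\eta_pF_p)$ to both $F_p$ and $\Psi$.

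Consider any other cluster, of size $x$, with $x_\kappa$ items at site $\kappa$. Its good items have $e_i\le x/16$. Let $\mu$ be the least number such that the sites with $x_\kappa\le\mu$ hold at least $x/2$ of its items. Then $\mu\ge x/(2k)$, and the sites with $x_\kappa\ge\mu$ hold more than $x/2$ of its items. A good item $i$ of the cluster at such a site has $\ell_i\ge\mu-e_i\ge\mu/2$. So
\[
\ell_it_i\ge\sum_\kappa\min\{x_\kappa,\mu/2\}-e_i\ge\frac x4-\frac x{16}\ge\frac{d_i}9,
\]
and $i$ is an anchor. The cluster therefore has $\nu\ge x/4$ anchors.

A good anchor $i$ of the cluster has $|d_i-x|\le e_i$ and $|a_i-\nu|\le e_i$. In particular $a_i\ge3x/16\ge d_i/8$, and so
\[
\chi_id_i^{p-1}=d_i^p/a_i=x^p/\nu\pm O(e_iu_i^{p-2}).
\]
For a bad anchor, both $\chi_id_i^{p-1}$ and $x^p/\nu$ are $O(u_i^{p-1})$. The values $x^p/\nu$ add up to $x^p$ over the anchors of the cluster. Summing the errors over all clusters with Fact~\ref{fact:amb}(b) and (c) proves the lemma.
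\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Write $F=F_p$, and note that $\Lambda\le\sum_id_i^{p-1}\le2F$. Fix $J$, and let $\Psi_J$ be the part of $\Psi$ due to anchors of scale $J$. Let $X_i$ be $\hat X_i$ with $\chi_i$ in place of $\hat\chi_i$. For one initial sample $i$, we have $\E X_i=\Psi_J$ and $0\le X_i\le V$, where $V=8\Lambda(2J)^{p-1}$.

An anchor of scale $J$ has $t_i\ge J/9$, so by a Chernoff bound it passes with probability at least $1-\delta$. An item with $d_i/\ell_i<J/36$ has $t_i<J/36$, and passes with probability at most $J^{1-p}$. Hence the probability $\pi$ that a sample passes satisfies
\[
\pi\le J^{1-p}+\frac1\Lambda\sum_i\left(\frac{36\,d_i}J\right)^{p-1},\qquad\text{and so}\qquad\pi V=O(F).
\]

There are three sources of random error.
\begin{itemize}
\item Let $\bar X$ be the average of $X_i\cdot\mathbf 1\{i\text{ passes}\}$ over the $T$ samples. Its mean lies in $[(1-\delta)\Psi_J,\Psi_J]$, and its variance is at most $\pi V^2/T=O(F^2/K)$.
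\item Given the samples and the screening outcomes, $\hat\pi$ times the average of the $K$ drawn values $X_i$ has mean $\bar X$ and standard deviation at most $\hat\pi V/\sqrt K$.
\item The map $t\mapsto1/\max\{t,1/8\}$ is $64$-Lipschitz, so $\E|\hat\chi_i-\chi_i|=O(1/\sqrt K)$. Using $\hat X_i$ in place of $X_i$ adds a conditional expected error of $O(\hat\pi V/\sqrt K)$.
\end{itemize}
Since $\E\hat\pi=\pi$, we get $\E|\hat\Psi_J-\Psi_J|\le\delta\Psi_J+O(F/\sqrt K)$. Summed over the $O(\log k)$ scales, this is $O(\delta F)$. By Markov's inequality and Lemma~\ref{lem:anchor}, the output lies in $(1\pm\eps)F$ with probability at least $0.9$.

Each draw of an item is made by choosing a site according to its share of the total weight, and letting that site choose the item. The protocol therefore has $O(1)$ rounds. At scale $J$, sampling and screening cost $O(k+Tk\log(k/\delta)/J)$ words in expectation, and the remaining steps cost $O(K^2k)$ words. We have $kJ^{p-2}=O(k+k^{p-1})$ for $1\le J\le9k$. Stopping the protocol at $100$ times the resulting bound on its expected cost completes the proof.
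\end{proof}

\section{Concluding Remarks}

For regular statistics, the masking number accounts for the whole polynomial cost of working with a noisy similarity oracle. Several questions remain.

First, for $\eta>0$ and a statistic that is not a norm, our general algorithm uses $O(\log m)$ passes. We do not know the one-pass complexity of such statistics, including $F_0$ under uniform ambiguity.

Second, the general characterization bounds the mismatches of every item, whereas our results for $F_p$ with $p>1$ need only an average bound. It would be useful to have an average notion of ambiguity that supports a characterization of all regular statistics.

Finally, we have not determined the exponents of $1/\eps$ and $\log m$. For $1<p<2$, we also do not know whether the condition $\eta=O(\eps^{2/p})$ in Theorem~\ref{thm:Fp} can be relaxed to $\eta=O(\eps)$ in one pass.

\end{document}
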